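\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theor]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\s}{{\sf S}}
\newcommand{\A}{{\sf A}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Isotypic tensor products]{Isotypic tensor products for alternating and symmetric groups}
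\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, when the tensor product of two irreducible modules of an alternating or symmetric group is a direct sum of isomorphic irreducible modules. For alternating groups this happens only if the product is irreducible. For symmetric groups there is exactly one family of such products. It occurs in characteristic 2, its multiplicities are unbounded, and it contains the irreducible products predicted by Gow and Kleshchev.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $F$ of characteristic $p$. Call a module \emph{isotypic} if it is a direct sum of copies of one irreducible module. We ask when the tensor product of two irreducible modules of dimension larger than 1, for the alternating group $\A_n$ or the symmetric group $\s_n$, is isotypic.

In characteristic 0 the answer is due to Bessenrodt and Kleshchev \cite{BK1}. In positive characteristic the irreducible products are known, by \cite{BK2,GK,GJ,M1} for $\s_n$ and by \cite{BK3,M2,M3,M4} for $\A_n$. The last step was Morotti's theorem \cite[Theorem 1.1]{M4} that, for $p=2$, such a product with a basic spin module of $\A_n$ can be irreducible only if $n=5$. The main method of these papers is to construct a non-scalar endomorphism of the product. This does not exclude isotypic products, and we know of no earlier classification of them for $p>0$.

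Write $D^\la$ for the irreducible $F\s_n$-module labelled by a $p$-regular partition $\la$, and $h(\la)$ for the number of parts of $\la$. The restriction of $D^\la$ to $\A_n$ is either an irreducible module $E^\la$ or a sum $E^\la_+\oplus E^\la_-$. In the second case $\la$ and $E^\la_\pm$ are called \emph{split}. If $D^\la$ remains irreducible over $\s_{n-1}$, then $\la$ is called \emph{JS}. Our first result strengthens \cite[Theorems 1.1 and 1.2]{M4}.

\begin{theor}\label{TA}
Let $p$ be arbitrary, $n\geq5$, and let $V,W$ be irreducible $F\A_n$-modules of dimension larger than $1$. If $V\otimes W$ is isotypic, then it is irreducible. Thus, by \cite[Theorem 1.2]{M4}, it is isotypic exactly in the following cases, up to the order of the factors:
\begin{enumerate}[{\rm (i)}]
\item $p\nmid n$, $V\cong E^\la_\pm$ with $\la$ JS, and $W\cong E^{(n-1,1)}$;
\item $p=3$, $n=6$, $V\cong E^{(4,1^2)}_+$ and $W\cong E^{(4,1^2)}_-$;
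\item $p=2$, $n=5$, $V\cong E^{(3,2)}_+$ and $W\cong E^{(3,2)}_-$.
\end{enumerate}
\end{theor}

For symmetric groups new products appear. Let $\dbl(\la)$ be obtained from $\la$ by replacing each part $a$ by the two parts $\lceil (a+1)/2\rceil,\lfloor (a-1)/2\rfloor$. For $p=2$ the basic spin module is $D^{\be_n}$, where $\be_n=\dbl((n))$.

\begin{theor}\label{TS}
Let $p$ be arbitrary, $n\geq5$, and let $V,W$ be irreducible $F\s_n$-modules of dimension larger than $1$. Then $V\otimes W$ is isotypic if and only if $p=2$ and, up to the order of the factors, $W\cong D^{\be_n}$ and $V\cong D^\la$, where the parts of $\la$ are odd and all congruent modulo $4$. In this case
\[D^\la\otimes D^{\be_n}\cong (D^{\dbl(\la)})^{\oplus 2^{\lfloor (h(\la)-1)/2\rfloor}}.\]
\end{theor}

For $h(\la)=2$ this isomorphism was conjectured by Gow and Kleshchev \cite{GK} and proved by Graham and James \cite{GJ}. The decomposition numbers of spin representations labelled by partitions of this form have been studied by Fayers \cite{Fay}.

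One might hope to assume only that all composition factors of $V\otimes W$ are isomorphic. Both theorems are then false: Example \ref{Ex} shows that $E^{(10,4)}\otimes E^{(8,6)}$ has exactly two composition factors for $p=2$, and that they are isomorphic. We do not classify such non-semisimple products.

Our starting point is that class sums act on an isotypic module as scalars. We use several lemmas on spin modules from \cite{M4}, but the proof that an isotypic product has one of the stated forms does not use the earlier classifications in positive characteristic.

Sections \ref{s2} to \ref{s4} contain notation and results on branching and spin modules. The products of Theorem \ref{TS} are constructed in Section \ref{s5}. Section \ref{s6} reduces the classification to products with the natural module, treated in Section \ref{s7}, and products with a basic spin module, treated in Sections \ref{s8} and \ref{s9}. The proofs are completed in Section \ref{s10}.

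\section{Notation and basic results}\label{s2}

In view of \cite{BK1} we assume $p>0$. Except in Section \ref{s5} and in quoted results, $n\geq5$. See \cite{JK} for the Specht modules $S^\la$, the permutation modules $M^\la$, blocks, and the dominance order $\unrhd$. Recall that $D^\la$ is self-dual.

For odd $p$, a partition $\la$ is split if and only if $D^\la\cong D^\la\otimes\sgn$. For $p=2$, by \cite[Theorem 1.1]{Ben}, it is split if and only if
\begin{equation}\label{split}
\la_{2j-1}-\la_{2j}\leq2\quad\text{and}\quad\la_{2j-1}+\la_{2j}\not\equiv2\pmod 4\quad\text{for all }j\geq 1.
\end{equation}
In particular split partitions are then \emph{doubles}, that is, of the form $\dbl(\ka)$. We write $\psi^V$ for the Brauer character of $V$, and $V^\si$ for the conjugate of an $F\A_n$-module $V$ by an odd permutation. Put $I=\mathbf1\ua_{\A_n}^{\s_n}$.

Let $\xi_1,\ldots,\xi_n$ be the standard orthonormal basis of $F^n$. Let $Q$ consist of the vectors $v=\sum v_a\xi_a$ with $\sum v_a=0$. The \emph{natural module} is $\bar Q=Q/(Q\cap Q^\perp)\cong D^{(n-1,1)}$. We denote by $C_2$ and $C_3$ the sums of all transpositions and of all 3-cycles.

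\begin{lemma}\label{notV}
Let $V,W$ be irreducible $F\A_n$-modules with $\dim W>1$. If all composition factors of $V\otimes W$ are isomorphic to $X$, then $X\not\cong V$ and $X\not\cong V^\si$.
\end{lemma}

\begin{proof}
Put $c=\dim W$. If the lemma fails, then $\psi^V(\psi^W-c)=0$ or $\psi^V(\psi^W\psi^{W^\si}-c^2)=0$. As $\A_n$ is simple, $|\psi^W(g)|<c$ for $p$-regular $g\ne1$. So $\psi^V$ is proportional to the regular Brauer character. This is impossible, since the latter involves every irreducible Brauer character.
\end{proof}

\section{Branching results}\label{s3}

We use the functors $e_i,f_i$, the operators $\tilde e_i,\tilde f_i$, and the numbers $\eps_i(\la)$ and $\phi_i(\la)$ of normal and conormal nodes of residue $i$, as in \cite[Chapter 11]{Kle}. Put $L_a=\sum_{b\neq a}(a,b)$, so that $L_n$ is the last Jucys--Murphy element. For the next lemma see \cite[\S\S5.5, 11.2]{Kle} and \cite[Lemmas 3.2, 3.3]{M4}.

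\begin{lemma}\label{br}
Let $\la$ be a $p$-regular partition of $n$.
\begin{enumerate}[{\rm (i)}]
\item The module $e_i^rD^\la$ is non-zero if and only if $r\leq\eps_i(\la)$. Its head and socle are then $(D^{\tilde e_i^r\la})^{\oplus r!}$, and it is semisimple if $r=\eps_i(\la)$. Also $[e_iD^\la:D^{\tilde e_i\la}]=\dim\End(e_iD^\la)=\eps_i(\la)$. The same holds for $f_i,\tilde f_i,\phi_i$.
\item If removing a normal node from $\la$ gives a $p$-regular partition $\mu$, then $D^\mu$ is a composition factor of $D^\la\da_{\s_{n-1}}$.
\item The minimal polynomial of $L_n$ on $D^\la$ is $\prod_i(t-i)^{\eps_i(\la)}$. In particular $\la$ is JS if and only if $L_n$ acts as a scalar.
\end{enumerate}
\end{lemma}

For $p=2$ the signature rule takes the following form. The \emph{walk} of $\la$ starts at $0$ and has $a$-th step $(-1)^{\la_a-a}$. Then $\eps_0(\la)$ and $-\eps_1(\la)$ are its maximum and minimum over the first $h(\la)$ steps. The good nodes lie in the rows where the non-zero extremes are first reached. So $\la$ is JS exactly when its parts have the same parity.

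\begin{lemma}\label{br2}
Let $p=2$ and $h=h(\la)$.
\begin{enumerate}[{\rm (i)}]
\item If $\la$ is JS, a restriction of $D^\la$ has the submodule $D^{\la-(1^h)}$.
\item A restriction of $D^\la$ has the composition factor $S^{(h,h-1,\ldots,1)}$.
\item If $h=2$, $n\geq8$ and $\la\neq(n-1,1),\be_n$, then $D^{(6,2)}$ is a composition factor of $D^\la\da_{\s_8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Remove the last nodes of rows $1,\ldots,h$ in this order. The walk shows that each is good when it is removed.

(ii) This is \cite[Lemma 3.1]{M3}.

(iii) We have $\la_2\geq2$ and $\la_1-\la_2\geq3$. If $n>8$, these conditions are preserved by removing a normal node: from row 1 if $n$ is even or $\la_2=2$, and from row 2 otherwise.
\end{proof}

For $a\neq b$ let $A_{ab}=L_a(a,b)-1$. This is the sum of the 3-cycles sending $a$ to $b$. The element $L_a+L_b-(a,b)$ commutes with $L_a$, so
\[[L_a,L_b]=(L_a-L_b)(a,b)=A_{ab}-A_{ba}.\]
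For $v\in Q$ put $L_v=\sum v_aL_a$. Summing over all 3-cycles $g$, we obtain
\begin{equation}\label{comm}
[L_v,L_w]=\sum_g\big(\ip{gv,w}-\ip{gw,v}\big)\,g.
\end{equation}

\begin{lemma}\label{JS}
Let $\dim D^\la>1$ and $\ze\in F$. Suppose that $[L_v,L_w]$ acts on $D^\la$ as $\ze\ip{v,w}$ for all $v,w\in Q$. If $\ze=0$, then $\la$ is JS. If $\ze\neq0$, then $p=2$ and $(1,2)+(1,3)+(2,3)$ annihilates $D^\la$.
\end{lemma}

\begin{proof}
By antisymmetry $2\ze=0$. We compute in $\End_F(D^\la)$. Put
\[t_{ab}=L_a-L_b,\qquad u_{ab}=t_{ab}(a,b),\qquad\eta_{ab}=(\ze+t_{ab}^2)(a,b).\]
Since $[L_v,(a,b)]=(v_a-v_b)u_{ab}$, we have
\[[L_v,u_{ab}]=(v_a-v_b)\eta_{ab},\qquad u_{12}+u_{23}+u_{31}=[t_{12},t_{13}]=\ze.\]
Commuting the second identity with $t_{14}$ gives $\eta_{12}=\eta_{13}$. So all $\eta_{ab}$ are equal, hence equal to a scalar $\eta$. The $t_{ab}^2$ commute with each other, so $\eta\ne0$ would make all transpositions commute. Thus $\eta=0$ and $t_{ab}^2=-\ze$.

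If $\ze=0$, the $t_{ab}$ are commuting nilpotent operators. Their common kernel is a non-zero submodule, so they vanish. Then $L_1=\dots=L_n$ is a scalar and $\la$ is JS.

Let $\ze\neq0$, so that $p=2$. Each $u_{ab}$ commutes with every $L_v$. Hence $u_{12}^2=\ze$ and $u_{12}u_{23}=u_{13}u_{12}$. Multiplying the second identity by $u_{12}$ gives $\ze u_{12}=\ze+u_{12}u_{13}+u_{13}u_{12}$. The right side is symmetric in $2$ and $3$. So all $u_{ab}$ are equal, and therefore equal to $\ze$. Thus $t_{ab}=\ze(a,b)$, and the claim follows from $t_{12}+t_{13}+t_{23}=0$.
\end{proof}

\section{Spin modules}\label{s4}

In this section $p=2$. We write $B=D^{\be_n}$. For a partition $\ka$ into distinct parts, let $S(\ka)$ be a reduction modulo 2 of an irreducible spin representation labelled by $\ka$. Let $w(\ka)$ be the number of parts $\equiv1$ minus the number of parts $\equiv3\pmod4$. For a block, let $n_i$ be the number of nodes of residue $i$ in any of its partitions.

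The following facts are in \cite[Lemmas 4.2, 4.3, 4.7, 4.8, 5.1]{M4}. They build on \cite{Ben,BO,Wal}.

\begin{lemma}\label{spin}
\begin{enumerate}[{\rm (i)}]
\item $S(\ka)$ lies in the block with $n_0-n_1=w(\ka)$. If $D^\mu$ is a composition factor of $S(\ka)$, then $\mu_1+\dots+\mu_{2j}\geq\ka_1+\dots+\ka_j$ for all $j$. If moreover $h(\mu)\geq2h(\ka)-1$, then $\mu$ is a double.
\item If $\dbl(\ka)$ is a $2$-regular partition and $\ka$ has $k$ even parts, then $[S(\ka):D^{\dbl(\ka)}]=2^{\lfloor k/2\rfloor}$.
\item $D^\la\otimes B$ has a composition factor in the block of $S(\la)$. If $\la$ is a double, all its composition factors $D^\nu$ satisfy $\nu\unrhd\la$.
\item All composition factors of $B\da_{\s_k}$ are $D^{\be_k}$, and $\psi^B$ has no zeros.
\item If $n\not\equiv2\pmod4$, the Brauer characters of $E^{\be_n}_\pm$ have no zeros. They differ exactly on the elements with at most two cycles, counting fixed points.
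\end{enumerate}
\end{lemma}

Write the Schur $P$-functions as $P_\ka=\sum_\mu g_{\ka\mu}s_\mu$. By Stembridge \cite[Theorem 9.3]{Ste},
\begin{equation}\label{stem}
[S^\mu\otimes B]=\sum_\ka b_\ka g_{\ka\mu}[S(\ka)].
\end{equation}
Here $b_\ka>0$ depends only on $\ka$, and $b_\ka=2^{\lfloor(h(\ka)-1)/2\rfloor}$ if $n-h(\ka)$ is even. By unitriangularity, for $2$-regular $\la$ and $Y=D^\la$ or $M^\la$,
\begin{equation}\label{lead}
[Y\otimes B]\in b_\la[S(\la)]+\sum_{\ka\rhd\la}\mathbb Q\,[S(\ka)].
\end{equation}

We also use the standard Clifford model of $B$. The quadratic form $\sum_{a<b}v_av_b$ on $Q$ has polar form $\ip{\,,}$. Its Clifford algebra has a unique irreducible module, of dimension $2^m$, where $m=\lfloor(n-1)/2\rfloor$. Let $\ga(v)$ denote the action of $v\in Q$. This module becomes $B$ when $(a,b)$ acts as $\ga(\xi_a+\xi_b)$. Conversely, if $(1,2)+(1,3)+(2,3)$ annihilates $D^\la$, then the elements $(a,n)$ satisfy the Clifford relations, so $\la=\be_n$.

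The algebra $\End_F(B)$ is filtered by degree in the $\ga(v)$, with associated graded algebra $\Lambda\bar Q$. So an element of $\End_F(V)\otimes\End_F(B)$ of degree at most $k$ has a \emph{symbol} in $\End_F(V)\otimes\Lambda^k\bar Q$. Using $\ip{\,,}$, a symbol can be evaluated on $k$ vectors of $Q$.

If $n\not\equiv2\pmod4$, then $E^{\be_n}_\pm$ are the half-spin modules. The projections onto them have the form $\sum_j\ga(v_j)\ga(w_j)+\text{constant}$, for a symplectic basis $v_j,w_j$ of $\bar Q$. Their symbol is $\varpi=\sum_jv_j\wedge w_j$.

\begin{lemma}\label{C3}
Let $\la\neq(n)$.
\begin{enumerate}[{\rm (i)}]
\item If $C_3$ is a scalar on $D^\la\otimes B$, then $\la$ is JS.
\item Let $n\geq7$, and let $V=E^\la_\pm$ and $W=E^{\be_n}_\pm$ be split, with any choice of signs. If $C_3$ is a scalar on $V\otimes W$, then $\la$ is JS or $\la=\be_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
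The 3-cycle $g=(a,b,c)$ acts on $B$ as $\ga(\xi_a+\xi_c)\ga(\xi_a+\xi_b)$. The value of its symbol at $(v,w)$ is $\ip{gv,w}+\ip{gw,v}$. So by \eqref{comm} the symbol of $C_3$ has value $[L_v,L_w]$. In case (i) the symbol is zero and Lemma \ref{JS} applies.

In case (ii), multiplying by the projection onto $W$ shows that the symbol of $C_3$ on $V\otimes B$ is annihilated by $\wedge\,\varpi$. As $m\geq3$, a computation in the symplectic basis shows that the kernel of $\wedge\,\varpi$ on $\Lambda^2\bar Q$ is $F\varpi$. So $[L_v,L_w]=\ip{v,w}\ze$ on $V$ for some $\ze\in\End_F(V)$. This $\ze$ commutes with $\A_n$, so it is a scalar. Conjugation by an odd permutation gives the same identity on all of $D^\la$. Now apply Lemma \ref{JS}.
\end{proof}

\begin{lemma}\label{minpol}
Let $h=h(\la)\geq2$. The minimal polynomial of $L_n$ on $D^\la\otimes B$ has degree at least $2h-1$.
\end{lemma}

\begin{proof}
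Put $k=2h-2$, so that $k+2\leq n$. The element $L_n$ acts as $\sum_{a<n}(a,n)\otimes\ga(\xi_a+\xi_n)$, which has degree 1. It is enough to show that the symbol of $L_n^k$ in degree $k$ is non-zero, for then $L_n^k$ is not a combination of lower powers.

For a set $J$ of size $k+1$, let $K_J$ be the sum of the $(k+1)$-cycles on $J$, acting on $D^\la$. Let $J_0=\{1,\ldots,k+1\}$. Evaluating the symbol on the vectors $\xi_j+\xi_{k+1}$, $1\leq j\leq k$, gives
\[K'=\sum_{a_1,\ldots,a_k\in J_0\text{ distinct}}(a_1,n)\cdots(a_k,n)=\sum_{a\in J_0}K_{(J_0\setminus\{a\})\cup\{n\}}.\]
Suppose $K'=0$. The element $K'+K_{J_0}$ is central in the group algebra of the symmetric group on $J_0\cup\{n\}$. So $K_J$ does not change when one element of $J$ is replaced. Hence all $K_J$ are equal, and $K_J=(k+1)K_J=K'=0$.

By Lemma \ref{br2}(ii), the $K_J$ then annihilate $S^{(h,\ldots,1)}$. So does the class sum of cycle type $(2h-1,2h-5,\ldots)$, being a sum of multiples of the $K_J$. But $S^{(h,\ldots,1)}$ has defect zero, its character has value $\pm1$ on this class, and the centraliser has odd order. So the central character value is odd, a contradiction.
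\end{proof}

\section{A family of isotypic products}\label{s5}

In this section $p=2$, $n\geq1$, and $\la$ has $h$ distinct odd parts, all congruent modulo 4. Put $\nu=\dbl(\la)$ and $N=D^\la\otimes B$.

\begin{lemma}\label{tilt}
If $D^\mu$ is a composition factor of $N$ with $h(\mu)>2h-4$, then $D^\mu$ lies in the block of $D^\nu$.
\end{lemma}

\begin{proof}
We may assume $h\geq2$. The functions $\Phi^\tau=\sum_\pi[S^\pi:D^\tau]s_\pi$ form a basis of $\mathbb Q[p_1,p_3,\ldots]$. Let $a_\ka$ be the coefficient of $\Phi^\la$ in $P_\ka$. By \eqref{stem} and \eqref{lead},
\[[N]=\sum_{\ka\unrhd\la}b_\ka a_\ka[S(\ka)].\]
By Lemma \ref{spin}(i), it suffices to show that $w(\ka)=w(\la)$ whenever $a_\ka\neq0$ and $h(\ka)\in\{h-1,h\}$.

Specialise to $h$ variables and let $G=SL_h(F)$. Then $\Phi^\tau$ becomes the character of the tilting module $T(\tau)$ if $h(\tau)\leq h$, and $0$ otherwise \cite[\S3]{Don}, \cite[\S4]{Erd}. Also $P_\ka$ becomes $s_\rho s_{\ka-\rho}$, where $\rho=(h-1,\ldots,1,0)$ \cite[III.8]{Mac}. Here $s_\rho$ is the character of the Steinberg module $\St$.

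We claim that $T(\la)$ is a summand of $\St\otimes T(\pi)$ only if $\pi=\la-\rho$. Let $G_1$ be the first Frobenius kernel and $H$ a maximal torus. For dominant $\tau$, the module $T(2\rho+2\tau)$ is $G_1H$-projective with highest weight $2\rho+2\tau$. By \cite[II.11.6]{Jan} it has the $G_1H$-injective hull of the one-dimensional module $2\tau$ as a summand. So it has non-zero $G_1$-fixed points. This applies in particular to $T(\la)$.

On the other hand, $(\St\otimes T(\pi))^{G_1}\cong\Hom_{G_1}(\St,T(\pi))$. By \cite[II.10.5, II.E.9]{Jan} this is zero unless $\pi=\rho+2\tau$ with $\tau$ dominant. In that case it is the Frobenius twist of $T(\tau)$, which is indecomposable. So $T(\pi+\rho)$ is then the only indecomposable summand of $\St\otimes T(\pi)$ with non-zero $G_1$-fixed points. This proves the claim.

Hence $a_\ka\neq0$ implies that $T(\la-\rho)$ occurs when $s_{\ka-\rho}$ is written in terms of tilting characters. So $\ka-\rho$ and $\la-\rho$ lie in one block of $G$. All differences $\la_i-\la_j$ are divisible by 4. Donkin's description of the blocks \cite[II.7.2]{Jan} therefore shows that the $h$-tuple $\ka$ is congruent modulo 4 to a permutation of $\la$. Thus $w(\ka)=w(\la)$.
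\end{proof}

\begin{theor}\label{family}
We have $N\cong(D^\nu)^{\oplus c}$, where $c=2^{\lfloor(h-1)/2\rfloor}$.
\end{theor}

\begin{proof}
We use induction on $n$. The case $h=1$ is trivial, so let $h\geq2$. Let $\la^-$ be $\la$ without its first two columns, and put $\nu^-=\dbl(\la^-)$ and $r=h(\nu)$. The $r$ removable nodes of $\nu$ have a common residue $j$, and $\nu^-=\tilde e_j^r\nu$.

Let $D^\mu\subseteq N$. By self-duality $D^\la\subseteq D^\mu\otimes B$. Applying Lemma \ref{br2}(i) twice gives $D^{\la^-}\subseteq(D^\mu\otimes B)\da_{\s_{n-r}}$. So there is a non-zero homomorphism
\[D^{\la^-}\otimes B\da_{\s_{n-r}}\to D^\mu\da_{\s_{n-r}}.\]
By induction all composition factors of its source are $D^{\nu^-}$. Hence $D^{\nu^-}\subseteq D^\mu\da_{\s_{n-r}}$, and so $h(\mu)\geq h(\nu^-)\geq2h-2$. By Lemma \ref{tilt}, $D^\mu$ lies in the block of $D^\nu$. Therefore $D^{\nu^-}\subseteq e_j^rD^\mu$, so $\tilde e_j^r\mu=\nu^-$ and $\mu=\nu$. Thus the socle of $N$, and by self-duality its head, is a sum of copies of $D^\nu$.

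Now $N$ is a subquotient of $Z=M^\la\otimes B\cong B\da_{\s_\la}\ua^{\s_n}$. By \eqref{lead} and Lemma \ref{spin}(i),(ii), $[N:D^\nu]=[Z:D^\nu]=c$. As the parts of $\la$ are odd, the vectors $\xi_a+\xi_b$ with $(a,b)\in\s_\la$ span a non-degenerate space of dimension $n-h$. Its Clifford algebra is a matrix algebra of degree $2^{(n-h)/2}=(\dim B)/c$. So $B\da_{\s_\la}$ is a sum of $c$ isomorphic modules. Hence $Z\cong Z_0^{\oplus c}$ with $[Z_0:D^\nu]=1$.

Let $P$ be the projective cover of $D^\nu$. The radical of $\End(P)$ annihilates the one-dimensional space $\Hom(P,Z_0)$, hence also $\Hom(P,N)$. Since $N$ is a quotient of a sum of copies of $P$, it follows that $\Hom(P,\rad N)=0$. So $\rad N$ meets the socle of $N$ trivially, and $\rad N=0$.
\end{proof}

\section{Reduction results}\label{s6}

We denote by $*$ the linear extension of the conjugation action of $\s_n$ on $F\s_n$. The elements $x$, $z$ and $u+u'$ below were used in \cite{KMT,M2,M3}, where they are called $x_2$, $x_{2^2}$ and $x_3$, to construct homomorphisms. Several of the non-vanishing statements also appear there.

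\begin{lemma}\label{key}
Let $G=\A_n$ or $\s_n$, let $V\otimes W$ be an isotypic $FG$-module, and let $\Omega\subseteq G$ be a conjugacy class of $\s_n$. Let $k\in F\s_n$ have coefficient sum $0$. Assume that $V$ extends to $\s_n$, or that $k$ acts on $F\Omega\oplus F1$ like an element of $F\A_n$. Then $\sum_{g\in\Omega}(k*g)\otimes g$ annihilates $V\otimes W$.
\end{lemma}

\begin{proof}
The operator $\sum_{g\in\Omega}g\otimes g$ is a scalar, so it is unchanged by conjugating the first factor.
\end{proof}

\begin{lemma}\label{x2}
If $x=(1,3)-(1,4)-(2,3)+(2,4)$ annihilates $D^\la$ and $\dim D^\la>1$, then $p=2$ and $\la=\be_n$.
\end{lemma}

\begin{proof}
For odd $p$, $x$ is non-zero on every irreducible $F\s_4$-module of dimension larger than 1. So $(1,2)(3,4)$ would act unipotently, hence trivially, on $D^\la$, which is impossible. For $p=2$, the operator $\theta=(a,b)+(a,c)+(b,c)$ is independent of $\{a,b,c\}$, so it is a scalar. As $(a,b,c)\theta=\theta$, we get $\theta=0$.
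\end{proof}

Let $p$ be odd. Let $k_0$ be the signed sum of the elements of $\s_{\{1,2,3\}}\times\s_{\{4,5,6\}}$, and put $z=\frac12k_0*(1,4)(2,5)$. This is a signed sum of 18 double transpositions. Call $D^\la$ \emph{small} if it is trivial or natural, up to tensoring with $\sgn$.

\begin{lemma}\label{z}
If $p$ is odd, $n\geq7$ and $D^\la$ is not small, then $zD^\la\neq0$.
\end{lemma}

\begin{proof}
First, $D^\la\da_{\s_{n-1}}$ has a composition factor which is not small. Indeed, if it has a small submodule, then up to sign $\la=(n-2,2)$ or $(n-2,1^2)$. Removing the top removable node then gives a factor of dimension larger than $n-2$. So it suffices to check the modules which are not small for $\s_6$ if $p\geq5$, and for $\s_7$ if $p=3$.

A character $\chi$ of $\s_6$ takes on $z\cdot(1,4)(2,5)$ the value
\[\chi(1)+\chi(2,2)-4\chi(4,2)-4\chi(3)+2\chi(3,3)+4\chi(5),\]
where classes are named by their non-trivial cycles. For the partitions $(6)$, $(4,2)$, $(4,1^2)$, $(3^2)$, $(3,2,1)$ this gives $0,2,6,18,24$. Up to sign, the modules to be checked for $p\geq7$ are the last four Specht modules. For $p=5$ they are $S^{(4,1^2)}$, $S^{(3^2)}$ and $S^{(4,2)}/\mathbf1$. This settles $p\geq5$.

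For $p=3$ and $n=7$ the modules are $D^{(5,2)}$, $\Lambda^2Q$ and $\Lambda^3Q$, up to sign. The restriction of the first has the factor $S^{(4,2)}$, treated above. For the others use $Q\da_{\s_6}\cong F^6$. The coefficient of $\xi_4\wedge\xi_5$ in $z(\xi_1\wedge\xi_2)$ is 2, and so is that of $\xi_4\wedge\xi_5\wedge\xi_3$ in $z(\xi_1\wedge\xi_2\wedge\xi_3)$.
\end{proof}

\begin{theor}\label{redodd}
Let $p$ be odd and let $V,W$ be non-trivial irreducible $F\A_n$-modules with $V\otimes W$ isotypic. Assume $n\geq7$, and $n\geq10$ if both modules are split. Then $V$ or $W$ is the natural module.
\end{theor}

\begin{proof}
Let $\Omega$ be the class of double transpositions, viewed as an orthonormal basis of $F\Omega$. An element of $\Omega$ not occurring in $z$ is centralised by a transposition in $\s_{\{1,2,3\}}\times\s_{\{4,5,6\}}$. So $k_0*g=2\ip{g,z}z$ for all $g\in\Omega$. If one of the modules is not split, Lemma \ref{key} shows that $z\otimes z$ annihilates $V\otimes W$.

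Now let $n\geq10$. Choose disjoint transpositions $s_1,\ldots,s_5$ and put $e=\prod_j(1+s_j)/2$. The element $\prod_j(1-s_j)$ annihilates $F\Omega\oplus F1$, so $e$ acts there as twice its even part. As $s_1e=es_1=e$, the element $k=k_0ek_0$ also acts like an element of $F\A_n$. We have
\[k*g=4\ip{z,e*z}\ip{g,z}z.\]
Here $\ip{z,e*z}=\sum_Oz_O^2/|O|$, where $O$ runs over the orbits of $\ip{s_1,\ldots,s_5}$ on $\Omega$ and $z_O$ is the sum of the coefficients of $z$ on $O$.

For $(1,7),(2,8),(4,9),(5,10),(3,6)$, the terms of $z$ lie in distinct orbits: ten of size 16, four of size 8 and four of size 4. So the sum is $17/8$. For $(1,4),(2,5),(3,6),(7,8),(9,10)$ it is $3(1+\frac12+\frac44+\frac48)=9$. One of these numbers is non-zero in $F$, so again $z\otimes z$ annihilates $V\otimes W$.

Thus $z$ annihilates $V$ or $W$. Since $(1,2)*z=-z$, it annihilates the corresponding irreducible $F\s_n$-module. Apply Lemma \ref{z}.
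\end{proof}

\begin{theor}\label{redtwo}
Let $p=2$, $n\geq9$, and let $V,W$ be non-trivial irreducible $F\A_n$-modules with $V\otimes W$ isotypic. Then $V$ or $W$ is natural or basic spin.
\end{theor}

\begin{proof}
Suppose not. For $1\leq j\leq4$ put $J_j=\{2j-1,2j\}$ and $s_j=(2j-1,2j)$. Let $u$ be the sum of the 3-cycles $(a,b,c)$ with $a\in J_1$, $b\in J_2$, $c\in J_3$, and let $u'$ be the sum of their inverses. Apply Lemma \ref{key} to the 3-cycles, with
\[k=\big(1+(7,8,9)+(7,9,8)\big)(1+s_1s_4)(1+s_2s_4)(1+s_3s_4).\]
The last three factors annihilate the 3-cycles meeting at most two of the sets $J_j$. The first factor annihilates the remaining orbit sums involving $J_4$. Hence $u\otimes u=u'\otimes u'$ on $V\otimes W$.

The character of $S^{(3,2,1)}$ is odd exactly on the 5-cycles. Five of the sixteen terms of $(u+u')(1,2,3,4,5)$ are 5-cycles, so $u+u'$ is non-zero on $S^{(3,2,1)}$. As $s_1$ fixes $u+u'$, Lemma \ref{br2}(ii) shows that $u+u'$ is non-zero on every irreducible $F\A_n$-module whose label has at least three parts.

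Write the basis of $M^{(6,2)}$ as monomials $\xi_a\xi_b$. Then $u$ sends the polytabloid $(\xi_1+\xi_7)(\xi_3+\xi_8)$ to the polytabloid $(\xi_1+\xi_3)(\xi_5+\xi_6)$. So $uD^{(6,2)}\neq0$.

Conjugation by $(1,3)(2,4)$ exchanges $u$ and $u'$. By the last two paragraphs and Lemma \ref{br2}(iii), both elements are therefore non-zero on $V$ and on $W$. So on each module $u'$ is a scalar multiple of $u$. The scalar has square 1, so $u+u'=0$ there. Hence the labels of $V$ and $W$ have two parts, and by \eqref{split} they are not split.

Put $x_{ij}=\sum_{a\in J_i,b\in J_j}(a,b)$, and let $y_1=x_{12}x_{34}$, $y_2=x_{13}x_{24}$, $y_3=x_{23}x_{14}$. Apply Lemma \ref{key} to the double transpositions, with $k=(\pi+\pi^2)\prod_{j=1}^4(1+s_j)$ and $\pi=(1,3,5)(2,4,6)$. We find that
\begin{equation}\label{yy}
(y_1+y_3)\otimes(y_2+y_3)+(y_2+y_3)\otimes(y_1+y_3)=0\quad\text{on }V\otimes W.
\end{equation}
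Now $y_1+y_2$ sends $(\xi_1+\xi_3)(\xi_5+\xi_7)$ to $(\xi_1+\xi_2)(\xi_5+\xi_6)+(\xi_3+\xi_4)(\xi_7+\xi_8)$. This has inner product 1 with $(\xi_1+\xi_3)(\xi_2+\xi_5)$. So $y_1+y_2$ is non-zero on $D^{(6,2)}$, and hence on $V$ and $W$. The elements $y_1+y_3$ and $y_2+y_3$ span an irreducible module for the group $\s_3$ permuting $J_1,J_2,J_3$. They are therefore linearly independent on $V$ and on $W$, contradicting \eqref{yy}.
\end{proof}

\section{Products with the natural module}\label{s7}

\begin{theor}\label{nat}
Let $V$ be an irreducible constituent of $D^\la\da_{\A_n}$ with $\dim V>1$, and let $W=E^{(n-1,1)}$. If $p=2$, assume $\la\neq\be_n$. If $V\otimes W$ is isotypic, then $p\nmid n$, $\la$ is a split JS-partition, and $V\otimes W$ is irreducible.
\end{theor}

\begin{proof}
Write $V\otimes W\cong X^{\oplus c}$, and let $C_3$ act on it as $\omega$. Taking matrix coefficients on $W$ gives $\sum_g\ip{gv,w}g=\omega\ip{v,w}$ on $V$ for all $v,w\in Q$, where $g$ runs over the 3-cycles. By conjugation this holds on $D^\la$. By \eqref{comm} and Lemma \ref{JS}, $\la$ is JS. Let all $L_a$ act as the scalar $i$. Taking $v=\xi_1-\xi_2$ and $w=\xi_3-\xi_4$ gives
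\[0=A_{13}-A_{14}-A_{23}+A_{24}=ix.\]
So $i=0$ by Lemma \ref{x2}, and $D^\la\da_{\s_{n-1}}\cong D^\mu$ with $\mu=\tilde e_0\la$.

The last Jucys--Murphy element of $\s_{n-1}$ is $L_{n-1}-(n-1,n)$. It acts as $-(n-1,n)$, with minimal polynomial $t^2-1$. So $\mu$ has two normal nodes, of residues $1$ and $-1$. It therefore has three conormal nodes, of residues $0,j,j'$ say. The contents of the addable nodes of $\mu$ have the same sum as those of its removable nodes, and the sums of their squares differ by $2(n-1)$. Hence $j'=-j$ and $j^2=n$ in $F$. (For $p=2$, read the second identity modulo 4.)

If $p\mid n$, then $\phi_0(\mu)=3$. So $D^\la$ occurs three times in $D^\mu\ua^{\s_n}\cong D^\la\otimes F^n$, and hence occurs in $D^\la\otimes\bar Q$. This contradicts Lemma \ref{notV}. So $p\nmid n$, and
\[N:=D^\la\otimes Q\cong\bigoplus_{i\in\{j,-j\}}f_iD^\mu,\qquad\dim\End(N)=2.\]
If $\la$ is split, then $N\cong(X\ua^{\s_n})^{\oplus c}$, so $c=1$ as required. Suppose that $\la$ is not split.

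Let $p$ be odd. Then $f_jD^\mu$ and $f_{-j}D^\mu$ are the two extensions of $X$. So
\[f_{-j}D^\mu\cong(f_jD^\mu)\otimes\sgn\cong f_{-j}(D^\mu\otimes\sgn).\]
Hence $D^\mu\cong D^\mu\otimes\sgn$, and the same holds for $D^\la\cong f_0D^\mu$. This is a contradiction.

Let $p=2$. Then the parts of $\la$ are odd and $h=h(\la)\geq3$ is odd. The module $N$ is uniserial with two factors $D^\nu$, where $\nu=\tilde f_1\mu$. As $\dim\Hom(N,X\ua^{\s_n})=2$, we get $N\cong X\ua^{\s_n}\cong D^\nu\otimes I$. Applying $f_1$ gives $(D^\tau)^{\oplus2}\cong D^\tau\da_{\A_{n+1}}\ua^{\s_{n+1}}$, where
\[\tau=\tilde f_1^2\mu=(\la_1-1,\la_2,\ldots,\la_{h-1},\la_h+1,1).\]
So $\dim\End_{\A_{n+1}}(D^\tau)=2$ and $\tau$ is split. By \eqref{split}, $\la_{2a-1}-\la_{2a}=2$ for $2a<h$, and $\la_h=1$. So $\la$ is split, again a contradiction.
\end{proof}

\section{Non-split and split-non-split cases}\label{s8}

In this section and the next, $p=2$ and one factor is basic spin.

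\begin{theor}\label{nec}
Let $\la\neq(n)$ and $N=D^\la\otimes B$. Suppose that all composition factors of $N$ are isomorphic to $D^\nu$ and that $N\da_{\A_n}$ is semisimple. Then the parts of $\la$ are odd and congruent modulo $4$.
\end{theor}

\begin{proof}
The element $C_3$ is a scalar on $N$, so $\la$ is JS by Lemma \ref{C3}(i). Then $C_2$ is also a scalar on $N$. Indeed, it acts as $\sum_{a<n}L_a\otimes\ga(\xi_a+\xi_n)$. This is $0$ if the parts of $\la$ are odd, and it is the scalar $\ga(\xi_1+\dots+\xi_n)$ if they are even.

Put $h=h(\la)$, $w=w(\la)$ and $\eps_i=\eps_i(\nu)$. Suppose that the theorem fails. As $\la$ is JS, this means $|w|\leq h-2$.

By \eqref{lead} and Lemma \ref{spin}(i),(iii), $h(\nu)\leq2h$ and the block of $D^\nu$ has $n_0-n_1=w$. So the walk of $\nu$, continued to $2h$ steps using zero parts, ends at $2(n_0-n_1)=2w$. It visits both $\eps_0$ and $-\eps_1$. Therefore $2h\geq2(\eps_0+\eps_1)-2|w|$, that is,
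\begin{equation}\label{walk}
\eps_0+\eps_1\leq h+|w|\leq2h-2.
\end{equation}
By Lemmas \ref{br}(iii) and \ref{minpol}, $N$ is not semisimple.

The module $N$ embeds in $N\da_{\A_n}\ua^{\s_n}$, and hence in a sum of copies of $D^\nu\otimes I$. Odd permutations act on $I$ as a fixed involution $\tau$. So $L_n$ acts on $D^\nu\otimes I$ as $L_n\otimes\tau$, which is a root of $t^{\eps_0}(t^2+1)^{\lceil\eps_1/2\rceil}$. By Lemma \ref{minpol}, equality holds throughout \eqref{walk} and $\eps_1$ is odd. Then $\eps_0$ is odd too.

The walk therefore consists of one step, then $2h-2$ steps in the opposite direction, then one step in the first direction. One extreme is reached only at step $2h-1$, so $h(\nu)\geq2h-1$. By Lemma \ref{spin}(i), $\nu$ is a double. For a double, the pairs of steps
\[(+,+),\qquad(-,-),\qquad(-,+),\qquad(+,-)\]
in rows $2j-1,2j$ correspond to $\nu_{2j-1}+\nu_{2j}\equiv1,-1,2,0\pmod4$ respectively. Each of the last two pairs occurs once. So $n\equiv w+2\pmod4$, and $n_1=(n-w)/2$ is odd.

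Thus $C_2$ acts as $1$ on $D^\nu$, hence as $1$ on $N$. On $D^\nu\otimes I$ it acts as $1\otimes\tau$, whose fixed space is isomorphic to $D^\nu$. So $N$ embeds in a sum of copies of $D^\nu$ and is semisimple, a contradiction.
\end{proof}

\begin{theor}\label{sns}
Let $V,W$ be non-trivial irreducible $F\A_n$-modules, not both split, with $W$ basic spin. Then $V\otimes W$ is not isotypic.
\end{theor}

\begin{proof}
Suppose $V\otimes W\cong X^{\oplus c}$, and let $\la$ be the label of $V$. The restriction of $D^\la\otimes B$ to $\A_n$ is $V\otimes W$ or $(V\otimes W)\oplus(V\otimes W)^\si$. By Theorems \ref{nec} and \ref{family}, the parts of $\la$ are odd and congruent modulo 4, and $X$ has label $\nu=\dbl(\la)$. By \eqref{split}, $X$ is split and $V$ is not. So $W$ is split. Hence $n\not\equiv2\pmod4$ and $h(\la)\geq3$. We have
\[\psi^V(\psi^W-\psi^{W^\si})=c(\psi^X-\psi^{X^\si})\neq0.\]
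By Lemma \ref{spin}(v), $\psi^V(g)\neq0$ for some $g$ with at most two cycles. As $\psi^B(g)\neq0$, the Brauer character of $D^\nu$ is non-zero at $g$.

But the 2-core of $\nu$ has at least $2h(\la)-1\geq5$ rows, so every partition in its block contains the node $(3,3)$. By the Murnaghan--Nakayama rule all characters in the block vanish at $g$. This is a contradiction.
\end{proof}

\section{Double split case}\label{s9}

Case 2 of the next proof adapts arguments from \cite[Theorems 6.1, 8.1]{M4}.

\begin{theor}\label{ds}
Let $n\geq7$ and let $V,W$ be split irreducible $F\A_n$-modules with $W$ basic spin. Then $V\otimes W$ is not isotypic.
\end{theor}

\begin{proof}
Suppose $V\otimes W\cong X^{\oplus c}$. Let $\la$ and $\nu$ be the labels of $V$ and $X$. By Lemma \ref{C3}(ii) there are two cases.

{\bf Case 1:} $\la=\be_n$. If $V^*\cong W$, then $X$ is trivial. Otherwise $\ga$ gives a non-zero homomorphism $\bar Q\to\Hom_F(V^*,W)$, so $X\cong\bar Q$. At a 3-cycle, $\psi^X/\dim X$ is therefore $1$ or $(2m-3)/2m\geq1/2$. But the same ratio is $-1/2$ for $V$ and for $W$, so it must be $1/4$ for $X$. This is a contradiction.

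{\bf Case 2:} $\la\neq\be_n$ is JS. The module $V$ is a quotient of $X\otimes W^*$. If $\nu$ were split, then $\la$ and $\nu$ would both be doubles, and Lemma \ref{spin}(iii) would give $\nu\unrhd\la\unrhd\nu$. This contradicts Lemma \ref{notV}. So $X\cong X^\si$ and $\psi^V\psi^W=\psi^{V^\si}\psi^{W^\si}$. By Lemma \ref{spin}(v), $\psi^V-\psi^{V^\si}$ is supported on elements with at most two cycles.

Write $D^\la\da_{\s_{n-1}}\cong D^\mu$, where $\mu=(\la_1-1,\la_2,\ldots)$. Then $V$ and $V^\si$ restrict to the two modules $E^\mu_\pm$. The difference of their Brauer characters is non-zero and supported on the $(n-1)$-cycles. So $n$ is even, and this difference is proportional to the one for $E^{\be_{n-1}}_\pm$. Linear independence of the irreducible Brauer characters gives $\mu=\be_{n-1}$. Thus $\la=\be_n$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{TA} and \ref{TS}}\label{s10}

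\begin{proof}[Proof of Theorem \ref{TA}]
First suppose that $n\leq6$, or that $p=2$ and $n\leq8$, or that $p$ is odd, $n\leq9$ and both modules are split. In these cases the Brauer character tables \cite{JLPW}, together with \cite{BK1} for $p>n$, show that $\psi^V\psi^W$ is never $c$ times an irreducible Brauer character with $c\geq2$.

In all other cases Theorem \ref{redodd} or \ref{redtwo} applies. So one factor is natural, or $p=2$ and one factor is basic spin. The second possibility is excluded by Theorems \ref{sns} and \ref{ds}. Hence $V\otimes W$ is irreducible by Theorem \ref{nat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
Let $V\otimes W$ be isotypic. Apply Lemma \ref{key} to the transpositions, with $k=(1-(1,2))(1-(3,4))$. It shows that $x\otimes x$ annihilates $V\otimes W$. By Lemma \ref{x2}, $p=2$ and one factor is $B$. The other factor has the stated form by Theorem \ref{nec}. The converse and the decomposition are Theorem \ref{family}.
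\end{proof}

\begin{example}\label{Ex}
Let $p=2$, $n=14$ and $\nu=\dbl((10,4))=(6,4,3,1)$. By \eqref{lead} and Lemma \ref{spin}(i),(ii), $D^\nu$ occurs twice in $D^{(10,4)}\otimes D^{(8,6)}$. By Lemma \ref{br},
\[D^{(10,4)}\da_{\s_{13}}\cong D^{(9,4)},\qquad D^\nu\da_{\s_{13}}\cong D^{(5,4,3,1)}\oplus D^{(6,4,2,1)}.\]
These three irreducible $F\s_{13}$-modules have dimensions $364$, $8448$ and $3200$ \cite[Appendix I]{JK}. As $364\cdot64=2(8448+3200)$, the product has no other composition factor. None of $(10,4)$, $(8,6)$, $\nu$ is split, so
\[[E^{(10,4)}\otimes E^{(8,6)}]=2[E^{(6,4,3,1)}].\]
By Theorems \ref{TA} and \ref{TS}, this product is semisimple neither over $\A_{14}$ nor over $\s_{14}$. So semisimplicity cannot be dropped from either theorem.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ben} D. Benson, Spin modules for symmetric groups, \emph{J. London Math. Soc.} 38 (1988), 250--262.

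\bibitem{BK1} C. Bessenrodt, A. Kleshchev, On Kronecker products of complex representations of the symmetric and alternating groups, \emph{Pacific J. Math.} 190 (1999), 201--223.

\bibitem{BK2} C. Bessenrodt, A. Kleshchev, On tensor products of modular representations of symmetric groups, \emph{Bull. London Math. Soc.} 32 (2000), 292--296.

\bibitem{BK3} C. Bessenrodt, A. Kleshchev, Irreducible tensor products over alternating groups, \emph{J. Algebra} 228 (2000), 536--550.

\bibitem{BO} C. Bessenrodt, J. B. Olsson, The 2-blocks of the covering groups of the symmetric groups, \emph{Adv. Math.} 129 (1997), 261--300.

\bibitem{Don} S. Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} 212 (1993), 39--60.

\bibitem{Erd} K. Erdmann, Symmetric groups and quasi-hereditary algebras, in: \emph{Finite Dimensional Algebras and Related Topics}, Kluwer, 1994, 123--161.

\bibitem{Fay} M. Fayers, Irreducible projective representations of the symmetric group which remain irreducible in characteristic 2, arXiv:1608.04502.

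\bibitem{GK} R. Gow, A. Kleshchev, Connections between the representations of the symmetric group and the symplectic group in characteristic 2, \emph{J. Algebra} 221 (1999), 60--89.

\bibitem{GJ} J. Graham, G. James, On a conjecture of Gow and Kleshchev concerning tensor products, \emph{J. Algebra} 227 (2000), 767--782.

\bibitem{JK} G. James, A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{JLPW} C. Jansen, K. Lux, R. Parker, R. Wilson, \emph{An Atlas of Brauer Characters}, Oxford University Press, 1995.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Kle} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

\bibitem{KMT} A. Kleshchev, L. Morotti, P. H. Tiep, Irreducible restrictions of representations of symmetric groups in small characteristics: reduction theorems, \emph{Math. Z.} 293 (2019), 677--723.

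\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{M1} L. Morotti, Irreducible tensor products for symmetric groups in characteristic 2, \emph{Proc. London Math. Soc.} 116 (2018), 1553--1598.

\bibitem{M2} L. Morotti, Irreducible tensor products for alternating groups in characteristic 5, arXiv:1805.10095.

\bibitem{M3} L. Morotti, Irreducible tensor products for alternating groups in characteristics 2 and 3, arXiv:1901.06997.

\bibitem{M4} L. Morotti, Irreducible tensor products for alternating groups in characteristic 2, arXiv:2105.03348.

\bibitem{Ste} J. Stembridge, Shifted tableaux and the projective representations of symmetric groups, \emph{Adv. Math.} 74 (1989), 87--134.

\bibitem{Wal} D. Wales, Some projective representations of $S_n$, \emph{J. Algebra} 61 (1979), 37--57.

\end{thebibliography}

\end{document}
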